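\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{On attaining the optimal decay rate\\ of a portfolio's shortfall probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
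We study the probability that a portfolio trails a benchmark in a diffusion model
with an economic factor. Puhalskii and Stutzer bounded its decay rate and proved the
bound tight under conditions on the solution of an ergodic Bellman equation. We prove
tightness without those conditions and without their nondegeneracy hypothesis. A single
portfolio, which depends on neither the horizon nor the target, attains the bound for
all targets at once. We also give a necessary and sufficient condition for a
stationary portfolio to attain the bound. It is explicit in the coefficients for
nonlinear one--factor models and for Gaussian models, and it can fail.

\medskip\noindent\textbf{JEL Classification}\enspace C6, G11
\end{abstract}

\section{Introduction}

Fund managers are commonly evaluated against an index, and money flows into a fund
according to how it compares with that index, see Roll \cite{Roll} and Sensoy
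\cite{Sensoy}. The probability of falling short of the benchmark is therefore a natural
measure of risk. It involves two choices on which a fund's clients need not agree: the
horizon, and the margin by which the benchmark is to be beaten. Passing to the
exponential decay rate of the probability removes the horizon from the criterion, but the
margin remains. We ask whether the best decay rate can always be achieved, whether one
fund can achieve it for all of its clients, and whether a time--homogeneous rule will do.

Large deviation criteria for portfolio choice were developed by Stutzer \cite{Stutzer}
and Pham \cite{Pham}. Hata, Nagai, and Sheu \cite{HNS} found the optimal decay rate of the
shortfall probability in a Gaussian factor model. Nagai \cite{Nagai} treated nonlinear
models in which the market price of risk grows linearly in all directions, see also
\cite{Nagai15}. In \cite{HNS,Nagai} the rate is reached by strategies that change with
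the horizon, while a stationary strategy, that is, a function of the current factor value,
requires a further hypothesis. Puhalskii and Stutzer \cite{PS} allowed a general
benchmark and proved a lower bound for all portfolios under a nondegeneracy condition.
They showed it to be tight if the factor is stable and the solution of the ergodic Bellman
equation meets certain requirements, and they left open the problem of finding a
condition in terms of the coefficients. Puhalskii \cite{Puh} extended that approach to
outperformance and to risk--sensitive criteria. For the shortfall problem, that paper keeps the
nondegeneracy condition and the stability of the factor, and it produces
$\epsilon$--optimal portfolios. In all of this work the portfolio is designed for one
target.

We improve the main results of \cite{PS} in three ways. First, the bound is tight
under the basic stability condition alone. No assumption on the Bellman equation is needed,
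nondegeneracy is dropped, the factor itself may be unstable, and the coefficients need only
be locally Lipschitz. Second, one portfolio attains the bound for all
targets, and it is also optimal for the risk--sensitive criterion at all levels of risk
aversion above the logarithmic one. Third, for a stable factor, we determine exactly when the bound is attained
by a stationary portfolio. The criterion leads to conditions on the coefficients, and to
a model that meets all the standing assumptions of \cite{PS} and has no optimal stationary
portfolio.

Several of our tools are borrowed. The Bellman equation is solved by the methods of Kaise
and Sheu \cite{KS}, Ichihara \cite{Ich}, and Nagai \cite{Nagai}. Pairs of Lyapunov
functions are used for such equations by Robertson and Xing \cite{RX}. The lower bound
follows the change of measure in \cite{HNS,PS}. Dividing the capital among many strategies
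is the idea of Cover's universal portfolio \cite{Cover}. For expected power utility, it is
known from Fleming and Sheu \cite{FS} and Guasoni and Robertson \cite{GR} that the stationary
candidate can fail to be optimal. The ingredients that we believe to be new here are a way of blending the
Bellman solution with a Lyapunov function, and a concatenation argument that turns optimality
at one target into an integrability property.

Section \ref{sec:model} describes the model, states the results, and compares them with
earlier ones. The auxiliary lemmas are in Section \ref{sec:prelim}, and the proofs of the
main results are in Section \ref{sec:proofs}.

\section{A model description and main results}\label{sec:model}

The model is that of \cite{PS}. Let $W$ be a $k$--dimensional standard Wiener process
relative to a filtration $(\mathcal F_t)$ on a complete probability space. The
$l$--dimensional factor $X$, the risky prices $S^1,\dots,S^n$, the safe price $S^0$, and the
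benchmark $Y$ are adapted and satisfy
\begin{align*}
dX_t&=\theta(X_t)\,dt+\sigma(X_t)\,dW_t, &
dS^i_t/S^i_t&=a^i(X_t)\,dt+b^i(X_t)^T dW_t,\\
dS^0_t/S^0_t&=r(X_t)\,dt, &
dY_t/Y_t&=\alpha(X_t)\,dt+\beta(X_t)^T dW_t .
\end{align*}
Let $a=(a^1,\dots,a^n)^T$, let $b$ be the matrix with rows $(b^i)^T$, and let $\one$ be the
$n$--vector of ones. Put $c=bb^T$ and $A=\sigma\sigma^T$. We write $\norm z^2_Q=z^TQz$,
$\chi_\Gamma$ for the indicator of $\Gamma$, and $\B_R=\{x\in\R^l:\abs x\le R\}$. The following
hypotheses, all of which are implied by those of \cite{PS}, are in force throughout.
\begin{itemize}
\item[(H1)] The coefficients are locally Lipschitz. The functions $b,\sigma,\beta$ are
bounded, the functions $a,r,\alpha,\theta$ have at most linear growth, and the matrices $c$ and $A$ are
uniformly positive definite.
\item[(H2)] $\bE e^{\gamma_0\abs{X_0}^2}<\infty$ for some $\gamma_0>0$.
\item[(H3)] For a bounded Borel $l\times n$--matrix function $\Phi$ and a positive definite
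symmetric matrix $\Psi$,
\[
\limsup_{\abs x\to\infty}\ \abs x^{-2}\bigl(\theta(x)-\Phi(x)(a(x)-r(x)\one)\bigr)^T\Psi x<0 .
\]
\end{itemize}

A portfolio is a progressively measurable $\R^n$--valued process $\pi$ with
$\int_0^t\abs{\pi_s}^2ds<\infty$ a.s.\ for all $t$. Its entries are the fractions of the wealth
$Z$ held in the risky securities. With $Z_0=Y_0$ and $L^\pi_t=t^{-1}\ln(Z_t/Y_t)$,
\begin{equation}\label{eq:L}
tL^\pi_t=\int_0^tM(\pi_s,X_s)\,ds+\int_0^tN(\pi_s,X_s)^TdW_s,
\end{equation}
where
\[
M(u,x)=u^T(a-r\one)-\tfrac12\norm u_c^2+r-\alpha+\tfrac12\abs\beta^2,\qquad N(u,x)=b^Tu-\beta .
\]
We often omit the argument $x$. A portfolio is \emph{stationary} if $\pi_t=u(X_t)$ for a locally
bounded Borel function $u$, and we then write $L^u_t$.

Let $\cL f=\theta^T\nabla f+\frac12\tr(A\nabla^2f)$. For $\lambda\ge0$ and $f\in C^2(\R^l)$, set
\begin{equation}\label{eq:H}
H(x;\lambda,f)=\cL f(x)+\min_{u\in\R^n}\Bigl(-\lambda M(u,x)
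+\tfrac12\abs{\sigma^T\nabla f-\lambda N(u,x)}^2\Bigr).
\end{equation}
With $\gamma=\lambda/(1+\lambda)$ and $\delta=1/(1+\lambda)$, the minimum is attained at
\[
u_f=\delta c^{-1}\bigl(a-r\one+\lambda b\beta+b\sigma^T\nabla f\bigr).
\]
As in \cite{PS}, define
\begin{equation}\label{eq:FJ}
F(\lambda)=\sup_m\inf_{\phi\in C^2_0}\int H(x;\lambda,\phi)\,m(x)\,dx,\qquad
J_q=\sup_{\lambda\ge0}\bigl(-\lambda q-F(\lambda)\bigr).
\end{equation}
Here $m$ ranges over the probability densities with a finite second moment, and $C_0^2$ consists of the
compactly supported $C^2$--functions. By Lemma \ref{le:F}, $F$ is finite and convex. Put
\[
q_*=-\lim_{\lambda\to\infty}F(\lambda)/\lambda\in[-\infty,\infty).
\]
Then $J_q$ is finite for $q>q_*$ and infinite for $q<q_*$. Under the nondegeneracy condition (N) of
\cite{PS}, $F$ is shown there to be strictly convex and superlinear. In that case $q_*=-\infty$ and the
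supremum defining $J_q$ is attained at a unique point.

\begin{theorem}\label{th:main}
There is a portfolio $\pi^*$ such that, for every $q\ne q_*$,
\[
\lim_{t\to\infty}\frac1t\ln\bP(L^{\pi^*}_t\le q)
=\lim_{t\to\infty}\frac1t\ln\inf_\pi\bP(L^\pi_t<q)=-J_q
\]
and, for every $\lambda>0$,
\[
\lim_{t\to\infty}\frac1t\ln\bE e^{-\lambda tL^{\pi^*}_t}
=\lim_{t\to\infty}\frac1t\ln\inf_\pi\bE e^{-\lambda tL^\pi_t}=F(\lambda).
\]
\end{theorem}

The infima are taken for each $t$ separately. Thus knowing the horizon and the target in advance does not
improve the decay rate. When $q_*$ is finite, we prove only the upper bound at $q=q_*$.

We explain how $\pi^*$ is built. For $\lambda>0$, the ergodic Bellman equation
$H(x;\lambda,f)=F(\lambda)$ has a unique solution $f^\lambda$ with $f^\lambda(0)=0$
(Lemmas \ref{le:exist}--\ref{le:F}). Write $u^\lambda=u_{f^\lambda}$. It\^o's formula bounds
the expectation of $\exp(-\lambda tL_t^{u^\lambda}+f^\lambda(X_t))$. The difficulty is that
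$f^\lambda$ may tend to $-\infty$ quadratically, so the term $f^\lambda(X_t)$ cannot be discarded. On the other
hand, the function $V(x)=\kappa\norm x^2_\Psi/2$ is nonnegative and, for small $\kappa>0$, satisfies
$H(x;\lambda,V)\to-\infty$ as $\abs x\to\infty$ and $\bE e^{V(X_0)}<\infty$. We fix such a
$\kappa=\kappa(\lambda)$, as in Lemma \ref{le:lyap}, and blend the two functions. For $\eta\in(0,1]$, let
\begin{equation}\label{eq:blend}
f^{\lambda,\eta}=\frac1\delta\ln\bigl(e^{\delta f^\lambda}+\eta e^{\delta V}\bigr),\qquad
u^{\lambda,\eta}=u_{f^{\lambda,\eta}}
=\frac{e^{\delta f^\lambda}u^\lambda+\eta e^{\delta V}u_V}{e^{\delta f^\lambda}+\eta e^{\delta V}} .
\end{equation}

\begin{theorem}\label{th:explicit}
Let $\lambda>0$. There is a constant $C$ such that, for every nonincreasing $C^1$--function
$\eta:\R_+\to(0,1]$, the portfolio $\pi_t=u^{\lambda,\eta(t)}(X_t)$ satisfies
\[
\bE e^{-\lambda tL^\pi_t}\le C\,\eta(t)^{-(1+\lambda)}
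\exp\Bigl(tF(\lambda)+C\int_0^t\eta(s)\,ds\Bigr),\qquad t>0 .
\]
Consequently, if $J_q<\infty$ and $\epsilon>0$, then some stationary portfolio $u$ has
$\limsup_{t\to\infty}t^{-1}\ln\bP(L_t^u\le q)\le-J_q+\epsilon$. If the supremum defining $J_q$ is attained at
$\lambda>0$, then the choice $\eta(t)=(1+t)^{-2}$ gives, for a constant $C'$ and all $t>0$,
\[
\bP(L^\pi_t\le q)\le C'(1+t)^{2(1+\lambda)}e^{-tJ_q}.
\]
\end{theorem}

To obtain $\pi^*$, enumerate the positive rationals as $\lambda_1,\lambda_2,\dots$. Put the fraction $2^{-j}$ of the initial
capital into the portfolio $u^{\lambda_j,(1+t)^{-2}}(X_t)$, and never transfer money between these accounts.

We turn to stationary portfolios. Assume that
\begin{equation}\label{eq:unique}
\text{the supremum defining $J_q$ is attained at a unique point $\hat\lambda$, and $\hat\lambda>0$.}
\end{equation}
Let $\hat f=f^{\hat\lambda}$ and $\hat u=u^{\hat\lambda}$. This is the portfolio proposed in \cite{PS}. Let
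$\hat m$ be the invariant density of the diffusion with diffusion matrix $A$ and drift
$\theta+A\nabla\hat f-\hat\lambda\sigma N(\hat u,\cdot)$, and put
\[
\Xi(R)=\frac1{R^2}\ln\int_{\B_R}e^{-\hat f(x)}\,\hat m(x)\,dx .
\]
Clearly $\liminf_{R\to\infty}\Xi(R)\ge0$.

\begin{theorem}\label{th:stat}
Assume \eqref{eq:unique}.
\begin{enumerate}
\item If a stationary portfolio $u$ differs from $\hat u$ on a set of positive Lebesgue measure, then
$\liminf_{t\to\infty}t^{-1}\ln\bP(L^u_t<q)>-J_q$.
\item Suppose that (H3) holds with $\Phi=0$. Then
\begin{equation}\label{eq:opt}
\lim_{t\to\infty}\frac1t\ln\bP(L^{\hat u}_t\le q)=-J_q
\end{equation}
if and only if $\lim_{R\to\infty}\Xi(R)=0$. The equivalence remains true if both limits are replaced by lower limits.
In both versions, ``$\le q$'' may be replaced by ``$<q$''.
\end{enumerate}
\end{theorem}

\begin{remark}
Under (N) and $\Phi=0$, the only case excluded by \eqref{eq:unique} is $\hat\lambda=0$. Then $J_q=-F(0)=0$ and every
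portfolio attains the bound.
\end{remark}

To express the criterion through the coefficients, introduce the projection $\Pi=b^Tc^{-1}b$ and the market
price of risk $\mu=b^Tc^{-1}(a-r\one)$, and let
\begin{equation}\label{eq:calH}
T=\sigma(I_k-\gamma\Pi)\sigma^T,\qquad B=\theta-\gamma\sigma\mu,\qquad
\cH(x,p)=\tfrac12\norm p^2_T+B^Tp-\tfrac\gamma2\abs\mu^2 .
\end{equation}
Let $\varrho(x)\in[0,1]$ be the least number such that $\sigma\Pi\sigma^T\le\varrho^2A$. It is the largest
instantaneous correlation between the factor and the returns. Put $\nu(x)=\gamma\varrho(x)^2$ and
$\bar\nu=\sup_x\nu(x)$.

\begin{corollary}\label{co:coef}
Assume \eqref{eq:unique} and (H3) with $\Phi=0$, and take $\lambda=\hat\lambda$ in \eqref{eq:calH}.
\begin{enumerate}
\item Let $l=1$ and let the coefficients be globally Lipschitz. Then \eqref{eq:opt} holds if and only if
\begin{equation}\label{eq:1d}
\limsup_{\abs x\to\infty}\frac1{x^2}\int_0^x
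\frac{B(y)+(2\nu(y)-1)\sgn(y)\sqrt{B(y)^2+\gamma T(y)\abs{\mu(y)}^2}}{T(y)}\,dy\le0 .
\end{equation}
This is the case if $\bar\nu\le1/4$.
\item For arbitrary $l$, \eqref{eq:opt} holds if there are positive semidefinite symmetric matrices $\Psi_1,\Psi_2$ with
$\bar\nu\Psi_2\le(1-\bar\nu)\Psi_1$ and
\[
\limsup_{\abs x\to\infty}\frac{\cH(x,\Psi_1x)}{\abs x^2}<0<\liminf_{\abs x\to\infty}\frac{\cH(x,-\Psi_2x)}{\abs x^2}.
\]
Such matrices exist if $\abs{a-r\one}=o(\abs x)$, if $\sigma b^T=0$, or if $\hat\lambda$ is below a positive
constant determined by the coefficients.
\item Let $a,r,\alpha,\theta$ be affine and $b,\sigma,\beta$ constant. Let $B_1$ and $\mu_1$ be the matrices of the linear parts of $B$ and
$\mu$. Let $P$ be the symmetric solution of $B_1^TP+PB_1+PTP=\gamma\mu_1^T\mu_1$ for which $D=B_1+TP$ is stable, and let
$\Sigma$ solve $D\Sigma+\Sigma D^T+A=0$. Then \eqref{eq:opt} holds if and only if $P+\Sigma^{-1}$ is positive semidefinite.
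\end{enumerate}
\end{corollary}

We compare these statements with earlier ones. In \cite{PS}, tightness is proved under (N), $\Phi=0$, and a hypothesis
on the truncations $\hat u\chi_{\B_\tau}$. That hypothesis is verified there when, for some $\epsilon>0$, the function
\begin{equation}\label{eq:old}
(1+\epsilon)\abs{\Pi\sigma^T\nabla\hat f}^2-\abs\mu^2
\end{equation}
has an upper bound of subquadratic growth. Theorem \ref{th:explicit} replaces truncation by \eqref{eq:blend} and needs none
of these assumptions. We do not decide whether truncation itself always works. Theorem \ref{th:main} also covers the case
$\hat\lambda=0$, $\Phi\neq0$, which the lower bound of \cite{PS} omits.

The limit \eqref{eq:opt} is obtained in \cite{PS} when \eqref{eq:old} tends to $-\infty$, and a related inequality is
assumed in \cite[Theorem 2.5]{Nagai}. The former condition involves the unknown $\hat f$ and forces $\abs\mu\to\infty$. It thus
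excludes bounded excess returns, as well as every Gaussian model with more factors than risky securities. Corollary
\ref{co:coef} supplies conditions for \eqref{eq:opt} of the kind asked for in \cite{PS}. They are exact in parts 1 and 3,
and sufficient in part 2. For expected power utility, Guasoni and Robertson \cite{GR} give a general sufficient condition for
the optimality of the stationary candidate, conditions on the coefficients for one factor with constant correlation, and
exact conditions in particular models. The threshold $1/4$ already occurs in their linear model. An excessive exponential moment does
not by itself imply an excessive shortfall probability, so the necessity in Theorem \ref{th:stat} calls for a
separate argument.

\begin{example}\label{ex}
We end with a Gaussian model in which no stationary portfolio is optimal. Let $n=l=1$, $k=3$, $X_0=0$, and
\[
\theta=-x,\quad\sigma=(-\tfrac45,\tfrac35,0),\quad a=\tfrac85x,\quad b=(1,0,0),\quad r=0,\quad
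\alpha=\tfrac1{200},\quad\beta=(0,0,\tfrac1{10})^T.
\]
The standing assumptions of \cite{PS} hold, including (N) and $\Phi=0$. Here $\nu=16\gamma/25$, $T=1-\nu$, $B=(2\nu-1)x$, and
$\gamma\abs\mu^2=4\nu x^2$. The function $-\nu x^2/(1-\nu)$ makes $H$ constant, and the associated drift is $-x$.
By Lemmas \ref{le:erg} and \ref{le:F}, this function is $f^\lambda$, and
\[
F(\lambda)=\frac{\lambda^2}{200}-\frac{16\lambda}{25+9\lambda}.
\]
Condition \eqref{eq:unique} holds for $q<-F'(0)=16/25$. As $\hat m$ is proportional to $e^{-x^2}$, we have
$\Xi(R)\to(2\nu-1)^+/(1-\nu)$. The limit is positive exactly when $\hat\lambda>25/7$, that is, when
$q<-F'(25/7)=243/2800$. For all such $q$, including the natural target $q=0$, every stationary portfolio has
$\liminf_{t\to\infty}t^{-1}\ln\bP(L_t^u<q)>-J_q$. So the portfolio of Theorem \ref{th:main} cannot in general be chosen stationary, even for a single
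target.
\end{example}

\section{Technical preliminaries}\label{sec:prelim}

Unless stated otherwise, $\lambda>0$ is fixed and $Hf=H(\cdot\,;\lambda,f)$. The letter $C$ denotes positive constants, which may
depend on $\lambda$ and may change from line to line. Minimizing in \eqref{eq:H} gives
\begin{equation}\label{eq:Hexp}
\begin{split}
Hf&=\cL f+\tfrac12\abs{\sigma^T\nabla f+\lambda\beta}^2
-\tfrac\gamma2\abs{\mu+\Pi(\sigma^T\nabla f+\lambda\beta)}^2-\lambda M(0,\cdot)\\
&=\tfrac12\tr(A\nabla^2f)+\cH(\cdot,\nabla f)+e_1^T\nabla f+e_0,
\end{split}
\end{equation}
where $e_1=\lambda\sigma(I_k-\gamma\Pi)\beta$ is bounded and $\abs{e_0}\le C(1+\abs x)$. Note that
$T\ge(1-\bar\nu)A\ge\delta A$.

For $h\in\R^k$, let $g(x,h)=\frac12\abs{\mu+\Pi h}^2+M(0,x)-\beta^Th$. Completing squares, we find that
\begin{gather}
M(u,x)+N(u,x)^Th=g(x,h)-\tfrac12\abs{b^Tu-\mu-\Pi h}^2,\label{eq:g}\\
H(x;\lambda,f)=\max_{h\in\R^k}\bigl(\cL f+\nabla f^T\sigma h-\lambda g(x,h)-\tfrac12\abs h^2\bigr),\qquad\lambda\ge0 .\label{eq:dual}
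\end{gather}
The maximum is attained at $h_f=\sigma^T\nabla f-\lambda N(u_f,\cdot)$, and $b^Tu_f=\mu+\Pi h_f$. Let
$\cA_fw=\cL w+\nabla w^T\sigma h_f$. The drift of this operator is $T\nabla f+B+e_1$, and
$H(f+w)=Hf+\cA_fw+\frac12\norm{\nabla w}_T^2$. Hence, for $\vartheta>0$ and $\psi\in C^2(\R)$,
\begin{align}
\cA_fe^{\vartheta w}&=\vartheta e^{\vartheta w}\bigl(H(f+w)-Hf-\tfrac12\norm{\nabla w}^2_{T-\vartheta A}\bigr),\label{eq:exp}\\
H(f+\psi(w))&=(1-\psi')Hf+\psi'H(f+w)-\tfrac12\psi'(1-\psi')\norm{\nabla w}^2_T+\tfrac12\psi''\norm{\nabla w}_A^2,\label{eq:chain}
\end{align}
where $\psi'$ and $\psi''$ are evaluated at $w$.

\begin{lemma}\label{le:lyap}
For all sufficiently small $\kappa>0$, the function $V=\kappa\norm x^2_\Psi/2$ satisfies $\bE e^{V(X_0)}<\infty$ and
$HV\le C-\abs x^2/C$. If $\Phi=0$, this also holds for $\lambda=0$. For sufficiently large $K$, we have
$H(-K\abs x^2/2)\to\infty$ as $\abs x\to\infty$.
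\end{lemma}

\begin{proof}
The moment bound follows from (H2). Since $a-r\one=b\mu$, (H3) gives
$\theta^T\Psi x\le K_1+K_1\abs\mu\abs x-\abs x^2/K_1$ for some $K_1>0$. The middle term is absent if $\Phi=0$. Using
$\abs{\mu+z}^2\ge\abs\mu^2/2-\abs z^2$, we get
\[
\cH(x,\kappa\Psi x)\le\kappa\theta^T\Psi x+C\kappa^2\abs x^2-\tfrac\gamma4\abs\mu^2
\le\kappa K_1-\kappa\abs x^2/K_1+C\kappa^2\abs x^2,
\]
with $C$ independent of $\kappa$. Also, $\cH(x,-Kx)\ge K^2\abs x^2/C-C(1+K)(1+\abs x^2)$, with $C$ independent of $K$. The
remaining terms in \eqref{eq:Hexp} are $O(1+\abs x)$.
\end{proof}

\begin{lemma}\label{le:exist}
There are $\Lambda\in\R$ and $f^\lambda\in C^2(\R^l)$ such that $f^\lambda(0)=0$, $Hf^\lambda=\Lambda$, and the following holds
for all nonnegative $V_1,V_2\in C^2(\R^l)$.
\begin{enumerate}
\item If $V_1(0)=0$ and $HV_1\to-\infty$ at infinity, then $f^\lambda\le V_1+C$.
\item If $H(-V_2)\to\infty$ at infinity, then $f^\lambda\ge-V_2-C$.
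\end{enumerate}
In particular, $\abs{f^\lambda}\le C(1+\abs x^2)$, and $U=V-f^\lambda$ tends to $\infty$ at infinity.
\end{lemma}

\begin{proof}
Let $V_0=K\abs x^2/2$ be as in Lemma \ref{le:lyap}, and choose $C_0>0$ with $HV\le C_0$ and $H(-V_0)\ge-C_0$. For
$j\in\mathbb N$, consider the problem
\[
Hf_j=f_j/j\ \text{ in }\B_j,\qquad f_j=-V_0-jC_0\ \text{ on }\partial\B_j .
\]
It has the ordered sub-- and supersolutions $-V_0-jC_0\le V+jC_0$. A semilinear uniformly elliptic Dirichlet problem with at most
quadratic growth in the gradient has a $W^{2,p}$--solution, $p>l$, between any such pair \cite{AC}. By interior regularity
\cite[Theorem 9.19]{GT}, this solution $f_j$ is in $C^2\cap W^{3,p}_{\rm loc}$ in the open ball. The functions $f_j/j$ are bounded on
compact sets, uniformly in $j$.

We next bound the gradients by Bernstein's method. Fix $R$, let $j>R+1$, and work in $\B_{R+1}$ with constants independent of $j$. Put
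$z=\abs{\nabla f_j}^2$. Differentiating the equation gives
$\cA_{f_j}z\ge\abs{\nabla^2f_j}^2/C-C(1+z)^{3/2}$ a.e. The equation itself gives $\abs{\nabla^2f_j}\ge z/C-C$. Thus
$\cA_{f_j}z\ge z^2/C-C$. Let $\zeta$ be a smooth cutoff supported in $\B_{R+1}$, with $0\le\zeta\le1$ and $\zeta=1$ on $\B_R$. At a positive maximum of
$y=\zeta^2z$ we have $\nabla z=-2z\nabla\zeta/\zeta$. The maximum principle for $W^{2,p}$--functions \cite{Bony} then yields
$0\ge\zeta^2(z^2/C-C)-Cz(1+\zeta\sqrt z)$ at that point. Multiplying by $\zeta^2$ gives $y^2\le C(1+y^{3/2})$, so $z\le C$ on $\B_R$.

By the interior $W^{2,p}$ and Schauder estimates, along a subsequence, $f_j-f_j(0)$ converges locally in $C^2$ to a function $f^\lambda$,
and $f_j(0)/j$ converges to a number $\Lambda$. Then $Hf^\lambda=\Lambda$.

To prove part 1, note that on $\partial\B_j$ we have $f_j-V_1<-jC_0\le f_j(0)$. Hence $f_j-V_1$ attains its maximum at an interior point
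$x_j$, and
\[
HV_1(x_j)\ge Hf_j(x_j)=f_j(x_j)/j\ge f_j(0)/j\ge-C_0 .
\]
So the $x_j$ stay in a compact set. By the gradient bound, $f_j-f_j(0)-V_1\le f_j(x_j)-f_j(0)\le C$.

To prove part 2, let $w=f^\lambda+V_2$. Outside some ball $\B_R$, \eqref{eq:exp} gives $\cA_{-V_2}e^{\delta w}\le0$, and also
$\cA_{-V_2}(V+V_2)\le HV-H(-V_2)<0$. For $\epsilon>0$, the function $e^{\delta w}+\epsilon(V+V_2)$ tends to infinity and has no local
minimum outside $\B_R$. Its minimum is therefore attained in $\B_R$. Letting $\epsilon\to0$ gives $w\ge\min_{\B_R}w$.

The last assertions follow on taking $V_1=V/2$ and $V_2=V_0$.
\end{proof}

Write $h^\lambda=h_{f^\lambda}$, $\cA^\lambda=\cA_{f^\lambda}$, $\omega=1+\abs x^2+\abs{\nabla f^\lambda}^2$, and $G=e^{\delta U/2}$. Then
\begin{equation}\label{eq:dom}
\abs{g(\cdot,h^\lambda)}+\abs{h^\lambda}^2+\abs{N(u^\lambda,\cdot)}^2\le C\omega .
\end{equation}
We use the following standard facts \cite{Kha,MT,BKR}. Let $\cA$ generate a uniformly elliptic diffusion with locally Lipschitz
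coefficients, and suppose that $\cA G_1\le-1$ outside a compact set for some $C^2$--function $G_1$ tending to infinity. Then the diffusion does not
explode, is recurrent, and has a positive continuous invariant density $m$. For any initial law, the law at time $t$ converges to $m$ in
total variation, and time averages of $m$--integrable functions converge a.s.\ to their $m$--integrals. Moreover, if $\cA G_2\le C-\phi$ with $G_2,\phi\ge0$, then
$\int\phi\,m\,dx\le C$.

\begin{lemma}\label{le:erg}
The operator $\cA^\lambda$ has the above properties. Its invariant density $m^\lambda$ satisfies $\int(G+\omega)m^\lambda dx<\infty$. If $\bE^\lambda_x$
denotes expectation for its diffusion started at $x$, then
\begin{equation}\label{eq:mom}
\sup_{t\ge0}\bE^\lambda_xG(X_t)\le C+G(x),\qquad
\bE_x^\lambda\exp\Bigl(\frac1C\int_0^t\omega(X_s)\,ds\Bigr)\le Ce^{Ct}G(x).
\end{equation}
Suppose that $Hf$ is constant, and that either $Hf\le\Lambda$ or $\cA_f$ is recurrent. Then $f-f^\lambda$ is constant.
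\end{lemma}

\begin{proof}
By \eqref{eq:exp}, Lemma \ref{le:lyap}, and $T-\delta A/2\ge\delta A/2$, we have $\cA^\lambda G\le G(C-\omega/C)$. Since $G$ tends to
infinity and is bounded away from zero, also $\cA^\lambda G\le C-G-\omega/C$. This gives the ergodic properties and the
integrability. The bounds \eqref{eq:mom} follow from these two inequalities by It\^o's formula and Fatou's lemma.

If $Hf\le\Lambda$, then $e^{\delta(f-f^\lambda)}$ is a positive $\cA^\lambda$--superharmonic function by \eqref{eq:exp}, so it is constant by
recurrence. If $Hf>\Lambda$ and $\cA_f$ is recurrent, interchange $f$ and $f^\lambda$.
\end{proof}

Because the $\cA^\lambda$--diffusion does not explode, the stochastic exponential of $\int h^\lambda(X_s)^TdW_s$ is a martingale. It defines a
probability $\bP^\lambda$ on each $\mathcal F_t$, under which $X$ has generator $\cA^\lambda$. A subscript $x$ or $m$ will indicate the initial
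point or the initial density.

\begin{lemma}\label{le:blend}
For all $\eta\in(0,1]$, we have $Hf^{\lambda,\eta}\le\Lambda+C\eta$ and $V+\delta^{-1}\ln\eta\le f^{\lambda,\eta}\le V+C$, where $C$ does not depend on $\eta$.
\end{lemma}

\begin{proof}
We have $f^{\lambda,\eta}=V+\psi(f^\lambda-V)$ with $\psi(z)=\delta^{-1}\ln(e^{\delta z}+\eta)$. This function satisfies $0<\psi'<1$ and
$\psi''=\delta\psi'(1-\psi')$. Since $T\ge\delta A$, the last two terms in \eqref{eq:chain} have a nonpositive sum. Therefore
\[
Hf^{\lambda,\eta}\le\Lambda+(1-\psi')(HV-\Lambda)\le\Lambda+\eta e^{\delta U}(HV-\Lambda)^+ .
\]
The function $(HV-\Lambda)^+$ is continuous and has compact support. The bounds on $f^{\lambda,\eta}$ follow from its definition and Lemma \ref{le:exist}.
\end{proof}

Let
\[
q_\lambda=\int g(x,h^\lambda(x))\,m^\lambda(x)\,dx,\qquad I_\lambda=\frac12\int\abs{h^\lambda(x)}^2m^\lambda(x)\,dx .
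\]

\begin{lemma}\label{le:F}
We have $\Lambda=F(\lambda)=-\lambda q_\lambda-I_\lambda$, and $F(\lambda')\ge-\lambda'q_\lambda-I_\lambda$ for all $\lambda'\ge0$. The function $F$ is finite and convex on
$\R_+$, and $q_\lambda\downarrow q_*$ as $\lambda\to\infty$. The supremum defining $J_q$ may be taken over $\lambda>0$. The function $J_q$ is finite and
continuous for $q>q_*$ and is infinite for $q<q_*$.
\end{lemma}

\begin{proof}
Take $h=h^\lambda$ in \eqref{eq:dual}, with $\lambda'$ and $\phi\in C_0^2$ in place of $\lambda$ and $f$, and integrate against $m^\lambda$. Since
$\int\cA^\lambda\phi\,m^\lambda dx=0$, we obtain $F(\lambda')\ge-\lambda'q_\lambda-I_\lambda$. Next,
$\cA^\lambda f^\lambda=\Lambda+\lambda g(\cdot,h^\lambda)+\abs{h^\lambda}^2/2$. The functions $f^\lambda$, $\abs{\nabla f^\lambda}^2$, and $\cA^\lambda f^\lambda$ are
$m^\lambda$--integrable, so It\^o's formula for the stationary process gives $\int\cA^\lambda f^\lambda\,m^\lambda dx=0$. Hence
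$\Lambda=-\lambda q_\lambda-I_\lambda\le F(\lambda)$.

For the reverse inequality, let $\psi\in C^2(\R)$ be concave, with $\psi'=1$ on $(-\infty,R]$ and $\psi'=0$ on $[R+1,\infty)$. Since
$f^{\lambda,\eta}\to\infty$ at infinity, $\phi=\psi(f^{\lambda,\eta})$ differs by a constant from an element of $C_0^2$. By \eqref{eq:chain} with $f=0$, Lemma
\ref{le:blend}, and the bound $H(x;\lambda,0)\le C(1+\abs x)$,
\[
H\phi\le\Lambda+C\eta+C(1+\abs x)\chi_{\{f^{\lambda,\eta}\ge R\}} .
\]
Integrate against any $m$ with a finite second moment, let $R\to\infty$, and then let $\eta\to0$. This gives $F(\lambda)\le\Lambda$.

By \eqref{eq:dual}, $H$ is jointly convex in $(\lambda,f)$, so $F$ is convex. Also $-I_\lambda\le F(0)\le0$. Convexity gives $F(0+)\le F(0)$, so
the point $\lambda=0$ can be omitted from the supremum. We have shown that $-q_\lambda$ is a subgradient of $F$ at $\lambda$, whence
$q_\lambda\downarrow q_*$. If $q\ge q_\lambda$, then $J_q\le I_\lambda$. Thus the convex function $J_q$ is finite, and hence continuous, on
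$(q_*,\infty)$. If $q<q_*$, then $-\lambda q-F(\lambda)\to\infty$ as $\lambda\to\infty$.
\end{proof}

\begin{lemma}\label{le:lower}
\begin{enumerate}
\item Let $q>q_*$. Let $\Gamma_t$ be Borel sets such that the Lebesgue measure of $\Gamma_t\cap\B_1$ is bounded away from zero. Then
\[
\liminf_{t\to\infty}\frac1t\ln\inf_\pi\bP(L^\pi_t<q,\ X_t\in\Gamma_t)\ge-J_q .
\]
\item If a stationary portfolio $u$ differs from $u^\lambda$ on a set of positive Lebesgue measure, then there is $d>0$ such that
$\liminf_{t\to\infty}t^{-1}\ln\bP_x(L_t^u\le q_\lambda-d)\ge-I_\lambda$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\lambda_1,\lambda_2>0$ and $\varsigma\in[0,1)$. Given $t$, let $h_s=h^{\lambda_1}(X_s)$ for $s<\varsigma t$ and $h_s=h^{\lambda_2}(X_s)$ for
$\varsigma t\le s\le t$. Let $\tilde\bP$ be the probability on $\mathcal F_t$ whose density is the stochastic exponential of $\int h_s^TdW_s$. Under
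$\tilde\bP$, the process $\tilde W=W-\int h_s\,ds$ is a Wiener process. Put $v_s=\mu(X_s)+\Pi(X_s)h_s$ and
$\xi=\int(b(X_s)^T\pi_s-v_s)^Td\tilde W_s$. By \eqref{eq:L} and \eqref{eq:g},
\begin{align}
tL^\pi_t&=\int_0^tg(X_s,h_s)\,ds+\int_0^t(v_s-\beta(X_s))^Td\tilde W_s+\xi_t-\tfrac12\langle\xi\rangle_t,\label{eq:Ltilt}\\
\ln\frac{d\bP}{d\tilde\bP}&=-\frac12\int_0^t\abs{h_s}^2ds-\int_0^th_s^Td\tilde W_s .\notag
\end{align}
Let $\bar q=\varsigma q_{\lambda_1}+(1-\varsigma)q_{\lambda_2}$ and $\bar I=\varsigma I_{\lambda_1}+(1-\varsigma)I_{\lambda_2}$. The law of $X_{\varsigma t}$ under $\tilde\bP$
either is fixed (if $\varsigma=0$) or converges in total variation. So the ergodic theorem applies on both time intervals, and the law of
$X_t$ converges to $m^{\lambda_2}$ in total variation. In view of \eqref{eq:dom}, $t^{-1}\int_0^tg\,ds\to\bar q$ and
$(2t)^{-1}\int_0^t\abs{h_s}^2ds\to\bar I$ in probability. The two displayed stochastic integrals have quadratic variations of order $t$, so they
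are $o(t)$ in probability. Only $\xi$ depends on $\pi$. Since $\tilde\bE\exp(\xi_t/2-\langle\xi\rangle_t/8)\le1$, we have
$\tilde\bP(\xi_t-\langle\xi\rangle_t/4>\epsilon t)\le e^{-\epsilon t/2}$. Consequently, for each $\epsilon>0$, the inequalities
\begin{equation}\label{eq:good}
L^\pi_t\le\bar q+2\epsilon-\frac{\langle\xi\rangle_t}{4t},\qquad\frac{d\bP}{d\tilde\bP}\ge e^{-t(\bar I+\epsilon)}
\end{equation}
hold with $\tilde\bP$--probability tending to one, uniformly in $\pi$.

For part 2, take $\varsigma=0$, $\lambda_2=\lambda$, and $X_0=x$. By the ergodic theorem, $\langle\xi\rangle_t/t$ converges to
$\int\norm{u-u^\lambda}_c^2\,m^\lambda dx\in(0,\infty]$. The assertion follows from \eqref{eq:good} for any $d>0$ smaller than a quarter of this integral.

For part 1, note that $\tilde\bP(X_t\in\Gamma_t)$ is bounded away from zero for large $t$. By \eqref{eq:good}, the lower limit in question is at least
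$-\bar I$ whenever $\bar q<q$. Fix $q'\in(q_*,q)$ and let $\lambda_0=\inf\{\lambda>0:q_\lambda\le q'\}$, which is finite. By Lemma \ref{le:F},
$I_\lambda\le J_{q'}+\lambda(q'-q_\lambda)$ for all $\lambda>0$. If $\lambda_0>0$, take $0<\lambda_1<\lambda_0<\lambda_2$ and choose $\varsigma$ so that
$\bar q=q'$. Then
\[
\bar I\le J_{q'}+(1-\varsigma)(\lambda_2-\lambda_1)(q'-q_{\lambda_2}).
\]
If $\lambda_0=0$, take $\varsigma=0$. Then $\bar q\le q'$ and $\bar I\le J_{q'}+\lambda_2(q'-q_{\lambda_2})$. In either case, the last term tends to zero as
$\lambda_1,\lambda_2\to\lambda_0$. Finally, let $q'\uparrow q$.
\end{proof}

The next lemma shows that a stationary portfolio which is optimal at the target $q$ cannot perform badly at any other target $y$. Otherwise a short
final period of bad performance would be a cheaper way of falling short of $q$.

\begin{lemma}\label{le:concat}
Assume \eqref{eq:unique} and let $u$ be stationary. For $y\in\R$ and $\epsilon>0$, put
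\[
\Gamma_s(y,\epsilon)=\bigl\{x\in\B_1:\ \bP_x(L^u_s\le y)\ge e^{s(F(\hat\lambda)+\hat\lambda y+\epsilon)}\bigr\}.
\]
There is $\varsigma_0=\varsigma_0(y,\epsilon)>0$ with the following property. If $0<\varsigma<\varsigma_0$, $t_j\to\infty$, and
\begin{equation}\label{eq:seq}
t_j^{-1}\ln\bP(L^u_{t_j}<q)\to-J_q,
\end{equation}
then the Lebesgue measure of $\Gamma_{\varsigma t_j}(y,\epsilon)$ tends to zero.
\end{lemma}

\begin{proof}
By \eqref{eq:unique}, $q>q_\lambda$ for $\lambda>\hat\lambda$, so $q>q_*$. Since the maximizer is unique, $J$ is differentiable at $q$ with derivative
$-\hat\lambda$ \cite[Theorems 23.5 and 25.1]{Rock}. Let $q'=(q-\varsigma y)/(1-\varsigma)$. As $\varsigma\to0$,
\begin{equation}\label{eq:gain}
-(1-\varsigma)J_{q'}+\varsigma\bigl(F(\hat\lambda)+\hat\lambda y+\epsilon\bigr)=-J_q+\varsigma\epsilon+o(\varsigma).
\end{equation}
Choose $\varsigma_0<1$ so that, for $\varsigma<\varsigma_0$, we have $q'>q_*$ and the quantity \eqref{eq:gain} exceeds $-J_q$. By the Markov property and the
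stationarity of $u$,
\[
\bP(L^u_t<q)\ge\bP\bigl(L^u_{(1-\varsigma)t}<q',\ X_{(1-\varsigma)t}\in\Gamma_{\varsigma t}(y,\epsilon)\bigr)\,
e^{\varsigma t(F(\hat\lambda)+\hat\lambda y+\epsilon)} .
\]
Suppose that the measure of $\Gamma_{\varsigma t_j}(y,\epsilon)$ is bounded away from zero along a subsequence. By part 1 of Lemma \ref{le:lower}, the lower limit
of $t_j^{-1}\ln\bP(L^u_{t_j}<q)$ along that subsequence is at least \eqref{eq:gain}. This contradicts \eqref{eq:seq}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Let $f(t,x)$ be of class $C^{1,2}$ and let $\pi_t=u_{f(t,\cdot)}(X_t)$. By \eqref{eq:L}, \eqref{eq:H}, and It\^o's formula,
\begin{equation}\label{eq:ito}
\exp\Bigl(-\lambda tL^\pi_t+f(t,X_t)-f(0,X_0)-\int_0^t(\partial_sf+Hf)(s,X_s)\,ds\Bigr)
\end{equation}
is the stochastic exponential of $\int h_{f(s,\cdot)}(X_s)^TdW_s$. In particular, it is a supermartingale starting at $1$.

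\begin{proof}[Proof of Theorem \ref{th:explicit}]
Take $f(t,x)=f^{\lambda,\eta(t)}(x)$ in \eqref{eq:ito}. Since $\eta$ is nonincreasing, $\partial_tf\le0$. By Lemmas \ref{le:blend} and \ref{le:F},
\[
\partial_tf+Hf\le F(\lambda)+C\eta(t),\qquad f(t,\cdot)\ge(1+\lambda)\ln\eta(t),\qquad f(0,\cdot)\le V+C .
\]
Multiply \eqref{eq:ito} by $e^{f(0,X_0)}$, take expectations, and use $\bE e^{V(X_0)}<\infty$. This proves the first bound. The other assertions follow from
\begin{equation}\label{eq:cheb}
\bP(L_t^\pi\le q)\le e^{\lambda qt}\,\bE e^{-\lambda tL^\pi_t} .
\end{equation}
For the stationary portfolio, choose $\lambda>0$ with $\lambda q+F(\lambda)\le-J_q+\epsilon/2$, and then choose a constant $\eta$ with $C\eta\le\epsilon/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\lambda_1,\lambda_2,\dots$ enumerate the positive rationals. Let $\pi^j$ be the portfolio of Theorem \ref{th:explicit} with $\lambda=\lambda_j$ and
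$\eta(t)=(1+t)^{-2}$, and let $Z^j$ be its wealth. We first check that $Z^*=\sum_j2^{-j}Z^j$ is the wealth of a portfolio.

Let $Z^\circ$ be the wealth of the portfolio $c^{-1}(a-r\one)$. For any portfolio $\pi$, the ratio $Z/Z^\circ$ is the stochastic exponential of
$\int(b^T\pi_s-\mu)^TdW_s$. So the partial sums $D^i=\sum_{j\le i}2^{-j}Z^j/Z^\circ$ are stochastic integrals with respect to $W$, with integrands $\varphi^i$ in the
range of $b^T$. For $i'>i$, the process $D^{i'}-D^i$ is a nonnegative local martingale starting below $2^{-i}$. Hence
$\bP(\sup_t(D^{i'}_t-D^i_t)>\epsilon)\le2^{-i}/\epsilon$. For continuous local martingales, uniform convergence to zero in probability implies that the
quadratic variations tend to zero in probability. Thus the $\varphi^i$ converge in probability, in $L^2[0,t]$ for each $t$, to a progressively measurable process $\varphi$ in the range of
$b^T$. The process $D^*=Z^*/Z^\circ=1+\int\varphi_s^TdW_s$ is continuous and positive. It follows that $\pi^*=c^{-1}b(\mu+\varphi/D^*)$ is a portfolio with wealth $Z^*$.

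Since $Z^*\ge2^{-j}Z^j$, Theorem \ref{th:explicit} gives
\begin{equation}\label{eq:up}
\limsup_{t\to\infty}\frac1t\ln\bE e^{-\lambda tL^{\pi^*}_t}\le F(\lambda)
\end{equation}
for rational $\lambda>0$. For any $\lambda>0$ and rational $\lambda'>\lambda$, Jensen's inequality bounds the left side by $(\lambda/\lambda')F(\lambda')$. So
\eqref{eq:up} holds for all $\lambda>0$, by the continuity of $F$. By \eqref{eq:cheb} and Lemma \ref{le:F},
$\limsup_{t\to\infty}t^{-1}\ln\bP(L_t^{\pi^*}\le q)\le-J_q$ for every $q$. This settles the case $q<q_*$. For $q>q_*$, the matching lower bound is part 1 of
Lemma \ref{le:lower} with $\Gamma_t=\R^l$.

Finally, apply that lower bound and \eqref{eq:cheb} with $q=q_\lambda+\epsilon$, for which $J_q\le I_\lambda$. We obtain
\[
\liminf_{t\to\infty}\frac1t\ln\inf_\pi\bE e^{-\lambda tL^\pi_t}\ge-\lambda(q_\lambda+\epsilon)-I_\lambda=F(\lambda)-\lambda\epsilon .
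\]
Letting $\epsilon\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stat}]
Throughout, $\lambda=\hat\lambda$ and $\hat\bP=\bP^{\hat\lambda}$. By Theorem \ref{th:main}, no portfolio has a lower limit below $-J_q$.

\smallskip\noindent\emph{Part 1.}
If the assertion fails, then \eqref{eq:seq} holds along some sequence. Take $d$ from part 2 of Lemma \ref{le:lower}, and put $y=q_\lambda-d$ and
$\epsilon=\lambda d/2$. Then $F(\lambda)+\lambda y+\epsilon=-I_\lambda-\epsilon$, so every $x\in\B_1$ belongs to $\Gamma_s(y,\epsilon)$ for all large $s$. By Fatou's
lemma, this contradicts Lemma \ref{le:concat}.

\smallskip\noindent\emph{Part 2, preparations.}
Write $L_t=L_t^{\hat u}$. By \eqref{eq:ito},
\begin{equation}\label{eq:dens}
\frac{d\hat\bP}{d\bP}\Big|_{\mathcal F_t}=\exp\bigl(-\lambda tL_t-tF(\lambda)+\hat f(X_t)-\hat f(X_0)\bigr).
\end{equation}
For bounded continuous $\phi\ge0$, the function $(t,x)\mapsto\hat\bE_x\phi(X_t)$ is a nonnegative solution of the parabolic equation associated with $\cA^\lambda$. The
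parabolic Harnack inequality \cite{KrS} therefore gives, for each $R$, a constant $C_R$ such that
\begin{equation}\label{eq:harnack}
\hat\bE_z\phi(X_t)\le C_R\,\hat\bE_{z'}\phi(X_{t+1}),\qquad z,z'\in\B_R,\quad t\ge1 .
\end{equation}
This is an inequality between measures, so it holds for all Borel $\phi\ge0$. Let $\tau_R=\inf\{t\ge0:X_t\in\B_R\}$ and
$\phi_s=e^{-\hat f}\chi_{\B_{\sqrt s}}$. Then $\int\phi_s\hat m\,dx=\exp(s\,\Xi(\sqrt s))$.

\smallskip\noindent\emph{Part 2, sufficiency.}
By Lemma \ref{le:lyap} with $\lambda=0$ and It\^o's formula,
\[
\bE\exp\Bigl(\frac1C\abs{X_t}^2+\frac1C\int_0^t\abs{X_s}^2ds\Bigr)\le Ce^{Ct}.
\]
We can therefore fix $R$ such that $\bP(\abs{X_t}>R\sqrt t)+\bP(\tau_R>t-1)\le Ce^{-tJ_q}$ for $t\ge2$. By \eqref{eq:dens},
\[
\bP\bigl(L_t\le q,\ \abs{X_t}\le R\sqrt t,\ \tau_R\le t-1\bigr)
\le e^{-tJ_q}\,\hat\bE\bigl[e^{\hat f(X_0)}\phi_{R^2t}(X_t)\chi_{\{\tau_R\le t-1\}}\bigr].
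\]
Integrating \eqref{eq:harnack} over $z'\in\B_R$ against $\hat m$ shows that $\hat\bE_z\phi(X_s)\le C\int\phi\,\hat m\,dx$ for $z\in\B_R$ and $s\ge1$. We apply the
strong Markov property at $\tau_R$ and use $\hat\bE e^{\hat f(X_0)}\le C\,\bE e^{V(X_0)}<\infty$. The result is
\[
\bP(L_t\le q)\le Ce^{-tJ_q}\Bigl(1+\exp\bigl(R^2t\,\Xi(R\sqrt t)\bigr)\Bigr),\qquad t\ge2 .
\]
This proves sufficiency, both for limits and for lower limits.

\smallskip\noindent\emph{Part 2, necessity.}
It is enough to show that for each $\epsilon>0$ there is $\varsigma>0$ such that \eqref{eq:seq}, with $u=\hat u$, implies
\begin{equation}\label{eq:goal}
\limsup_{j\to\infty}\Xi(\sqrt{\varsigma t_j})\le2\epsilon .
\end{equation}
Indeed, \eqref{eq:seq} holds along some sequence if the lower limit of $t^{-1}\ln\bP(L_t<q)$ is $-J_q$, and along every sequence if the limit is $-J_q$.

By Lemma \ref{le:exist}, there is $C_1$ such that $\phi_s\le e^{C_1s}$ for $s\ge1$. Under $\hat\bP$, the representation \eqref{eq:Ltilt} of $sL_s$ holds with
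$h_s=h^\lambda(X_s)$ and $\xi=0$. For small $\epsilon_0>0$, the Cauchy--Schwarz inequality, \eqref{eq:dom}, and \eqref{eq:mom} give
\[
\hat\bE_xe^{-\epsilon_0sL_s}\le\Bigl(\hat\bE_x\exp\int_0^s\bigl(2\epsilon_0\abs{g(\cdot,h^\lambda)}+2\epsilon_0^2\abs{N(\hat u,\cdot)}^2\bigr)(X_t)\,dt\Bigr)^{1/2}\le Ce^{Cs},
\qquad x\in\B_1 .
\]
So we can fix $K$ such that
\begin{equation}\label{eq:tight}
\hat\bP_x(L_s<-K)\le Ce^{-C_1s},\qquad x\in\B_1 .
\end{equation}

Let $y_i=-K+i\epsilon/\lambda$ for $0\le i\le i_0$, where $i_0$ is so large that $-\lambda y_{i_0}\le F(\lambda)$. Take $\varsigma<\min_i\varsigma_0(y_i,\epsilon)$ and let
$s=\varsigma t_j$. By Lemma \ref{le:concat}, for large $j$ there is a point $x_s\in\B_1$ outside all of the sets $\Gamma_s(y_i,\epsilon)$. Splitting according to the
interval in which $L_s$ lies, we get
\[
\bE_{x_s}\bigl[e^{-\lambda sL_s}\chi_{\{L_s\ge-K\}}\bigr]\le(i_0+1)\,e^{s(F(\lambda)+2\epsilon)} .
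\]
Together with \eqref{eq:dens} and \eqref{eq:tight}, this yields
\begin{equation}\label{eq:point}
\hat\bE_{x_s}\phi_s(X_s)\le Ce^{2\epsilon s},
\end{equation}
where $C$ may depend on $\epsilon$ but not on $j$.

It remains to pass from the initial point $x_s$ to the initial density $\hat m$. By \eqref{eq:mom} and $\int G\hat m\,dx<\infty$, we can fix $R$ such that
\[
\hat\bP_{\hat m}(\tau_R>s-2)\le Ce^{-C_1s}\quad(s\ge4),\qquad
\hat\bP_x(X_t\in\B_R)\ge\tfrac12\quad(x\in\B_1,\ t\ge0).
\]
For $z\in\B_R$ and $1\le t\le s-1$, the Markov property at time $s-t-1$ and \eqref{eq:harnack} give
\[
\hat\bE_{x_s}\phi_s(X_s)\ge\tfrac12\inf_{z'\in\B_R}\hat\bE_{z'}\phi_s(X_{t+1})\ge\frac1{2C_R}\,\hat\bE_z\phi_s(X_t).
\]
By invariance, the strong Markov property at $\tau_R$, and \eqref{eq:point},
\[
\int\phi_s\hat m\,dx=\hat\bE_{\hat m}\phi_s(X_{s-1})
\le e^{C_1s}\,\hat\bP_{\hat m}(\tau_R>s-2)+2C_R\,\hat\bE_{x_s}\phi_s(X_s)\le Ce^{2\epsilon s}.
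\]
This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:coef}]
In each part we apply Theorem \ref{th:stat}, with $\lambda=\hat\lambda$.

\smallskip\noindent\emph{Part 1.}
Let $\Delta=(B^2+\gamma T\abs\mu^2)^{1/2}$. The roots of $\cH(x,\cdot)$ are $p_\pm=(-B\pm\Delta)/T$. We claim that
\begin{equation}\label{eq:wkb}
\hat f'(x)=\frac{-B(x)-\sgn(x)\Delta(x)}{T(x)}+O(1).
\end{equation}
By symmetry, it suffices to consider large positive $x$. We have $p_\pm=O(x)$. Since $\Delta$ is the length of the vector $(B,\sqrt{\gamma T}\mu)$, the Lipschitz
assumption also gives $p_\pm'=O(x)$ a.e. By Lemma \ref{le:lyap},
\[
\tfrac T2(V'-p_-)(V'-p_+)=\cH(x,V')\le-x^2/C,
\]
so $p_+-V'\ge x/C$. Next, $\cA^\lambda U\le HV-F(\lambda)<0$ for large $x$, so $U''<0$ at every large zero of $U'$. As $U\to\infty$, it follows that $U'>0$ for
large $x$. Hence $p_+-\hat f'\ge x/C$. By \eqref{eq:Hexp}, the function $z=\hat f'-p_-$ satisfies
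\[
\tfrac A2z'=\bigl(\tfrac T2(p_+-\hat f')-e_1\bigr)z+O(x)\quad\text{a.e.},
\]
and the coefficient of $z$ is at least $x/C$. If $\abs z$ exceeded a sufficiently large constant at some large point, then from that point on $z$ would keep its
sign and satisfy $\abs z'\ge x\abs z/C$. This is incompatible with $\abs{\hat f}\le C(1+x^2)$. So \eqref{eq:wkb} holds.

The drift of $\cA^\lambda$ is thus $T\hat f'+B+e_1=-\sgn(x)\Delta+O(1)$. The density $\hat m$ is proportional to
$A^{-1}\exp\int_0^x2(T\hat f'+B+e_1)A^{-1}dy$. Since $T=(1-\nu)A$, we obtain
\[
\ln\bigl(e^{-\hat f}\hat m\bigr)(x)=\Upsilon(x)+O(1+\abs x),
\]
where $\Upsilon(x)$ is the integral in \eqref{eq:1d}. As $\abs{\Upsilon'}\le C(1+\abs x)$, we have $\Xi(R)\to0$ if and only if \eqref{eq:1d} holds.

Suppose that $\bar\nu\le1/4$. For large positive $y$ we have $\theta(y)<0$. If $B\le0$ at $y$, then the integrand is nonpositive. If $B>0$, then
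$B\le\gamma\abs{\sigma\mu}\le\gamma\varrho\sqrt A\,\abs\mu$. This gives $\nu\Delta^2\ge B^2$, so $(1-2\nu)\Delta\ge B$ and the integrand is again nonpositive. Negative $y$
are treated symmetrically.

\smallskip\noindent\emph{Part 2.}
Let $V_i=x^T\Psi_ix/2$. By \eqref{eq:Hexp}, $HV_1\to-\infty$ and $H(-V_2)\to\infty$ at infinity. Let $G_1=\exp((1-\bar\nu)(V_1-\hat f))$. By \eqref{eq:exp} and
$T\ge(1-\bar\nu)A$,
\[
\cA^\lambda G_1\le(1-\bar\nu)G_1\bigl(HV_1-F(\lambda)\bigr)\le C-G_1,
\]
so $\int G_1\hat m\,dx<\infty$. By Lemma \ref{le:exist}, $\hat f\ge-V_2-C$. Therefore
\[
-\hat f=\ln G_1-\bar\nu\hat f-(1-\bar\nu)V_1\le\ln G_1+\bar\nu V_2-(1-\bar\nu)V_1+C\le\ln G_1+C .
\]
Thus $e^{-\hat f}\hat m$ is integrable and $\Xi(R)\to0$.

In the three special cases, take $\Psi_1=\kappa\Psi$, where $\kappa$ is given by Lemma \ref{le:lyap} for $\lambda=0$. Since
$\cH(x,p)\le\theta^Tp+\abs{\sigma^Tp}^2/2$, this choice works for all $\lambda$. If $\abs\mu=o(\abs x)$, take $\Psi_2=(1-\bar\nu)\Psi_1$ and use (H3). If $\sigma b^T=0$, then
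$\bar\nu=0$, and $\Psi_2$ can be a large multiple of the identity. Finally, $\cH(x,-\Psi_1x)\ge-\theta^T\Psi_1x-C\gamma(1+\abs x^2)$ with $C$ independent of $\lambda$, so
$\Psi_2=\Psi_1$ works when $\lambda$ is small.

\smallskip\noindent\emph{Part 3.}
The matrix $T$ is positive definite. The matrix $B_1+\gamma\sigma\mu_1$ is the linear part of $\theta$, so it is stable by (H3), and the pair $(\mu_1,B_1)$ is detectable. The
stabilizing solution $P$ therefore exists \cite{Won}. Let $f=x^TPx/2+p^Tx$. The Riccati equation removes the quadratic terms from $Hf$. Since $D$ is invertible, $p$ can
be chosen to remove the linear terms. Then $\cA_f$ generates an ergodic Ornstein--Uhlenbeck process with drift matrix $D$, so $f=\hat f$ by Lemma \ref{le:erg}. The
density $\hat m$ is Gaussian with covariance $\Sigma$. Hence
\[
\ln\bigl(e^{-\hat f}\hat m\bigr)(x)=-\tfrac12x^T(P+\Sigma^{-1})x+O(1+\abs x),
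\]
and $\Xi(R)\to0$ if and only if $P+\Sigma^{-1}$ is positive semidefinite.
\end{proof}

\end{document}
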